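\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\calclayout

\newcommand\Z{{\mathbb Z}}
\newcommand\C{{\mathbb C}}
\newcommand\be{{\bf 1}}
\newcommand\Aa{{\mathcal A}}
\newcommand\Bb{{\mathcal B}}
\newcommand\Cc{{\mathcal C}}
\newcommand\Ii{{\mathcal I}}
\newcommand\Ll{{\mathcal L}}
\newcommand\Oo{{\mathcal O}}
\newcommand\Pp{{\mathcal P}}
\newcommand\Ww{{\mathcal W}}
\newcommand\ssl{\mathfrak{sl}}
\newcommand\sso{\mathfrak{so}}
\newcommand\ssp{\mathfrak{sp}}
\newcommand\alam{\widehat{\lambda}}
\newcommand\half{\tfrac12}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\FPdim}{FPdim}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\begin{document}
\title{Orthogonal level-rank duality via tensor categories}
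\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove level-rank duality for the modular tensor categories of $\widehat{\sso}_n$ at level $k$ and $\widehat{\sso}_k$ at level $n$, for all $n,k\ge 3$ and with the spinor representations included. After an orbifold by a reflection, and up to explicit level one factors, the two sides are related by a braid-reversing equivalence. It transposes Young diagrams and exchanges spinor modules with twisted modules. We also show that the orbifold can be avoided when $k$ is odd, but in general not when $k$ is even.
\end{abstract}

\maketitle

\section{Introduction}

Level-rank duality relates a classical affine Lie algebra to the one in which the size of the matrices and the level have traded places. For the modular tensor categories $\Cc(\mathfrak g)_k$ of integrable level $k$ representations, it was made precise by Ostrik and Sun \cite{OS} in type $A$ and by Ostrik, Rowell and Sun \cite{ORS} in type $C$. The main theorem of \cite{ORS} is a braid-reversing equivalence between $\Cc(\ssp_{2n})_k$ and $\Cc(\ssp_{2k})_n^-$, where the superscript means that the braiding of two odd objects is multiplied by $-1$. The orthogonal case is left there as an open problem.

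In this paper we settle that case for all $n,k\ge3$, which is the range where $\sso_n$ and $\sso_k$ are both semisimple. The difficulty lies in the spinors. On tensor representations there is a duality given by transposing Young diagrams; see Beliakova and Blanchet \cite{BB}, and also \cite{MPS}. Beliakova \cite[Section 4.3]{Bel} observed that it does not extend to the full categories, and suggested that larger categories should exist for which it does. For instance, $\Cc(\sso_4)_6$ has $49$ simple objects, while $\Cc(\sso_6)_4$ has $35$.

The larger category that we use is $\Pp(\sso_n)_k$, the category of modules over the fixed points of a reflection in the affine vertex operator algebra of $\sso_n$ at level $k$. It accounts for twisted as well as untwisted modules. It contains two invertible objects $\delta$ and $\sigma$ of order two, which come from the determinant and from the highest weight $(k,0,\dots,0)$. Let $\Ii_m$ be the category $\Cc(\sso_m)_1$ with the reversed braiding, and let $\psi\in\Ii_m$ be the fermion. For a suitable group $H$ of invertible objects of a category $\Cc$, write $\Cc_H^{dys}$ for the simple current extension by $H$. Our main result is the following.

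\begin{theorem}
For all $n,k\ge3$ there are braid-reversing equivalences
\begin{align}
\Pp(\sso_n)_k\boxtimes\Ii_{(n-1)(k-1)}&\simeq\big(\Pp(\sso_k)_n\boxtimes\Ii_{k-1}\boxtimes\Ii_{n-1}\boxtimes\Ii_1\big)^{dys}_H,\label{pin}\\
\Cc(\sso_n)_k\boxtimes\Ii_{n(k-1)}&\simeq\big(\Pp(\sso_k)_n\boxtimes\Ii_n\big)^{dys}_{\langle\sigma\delta^n\boxtimes\psi^n\rangle},\label{spin}
\end{align}
where $H\cong(\Z/2)^2$ is generated by $\delta\boxtimes\psi\boxtimes\be\boxtimes\psi$ and $\sigma\boxtimes\psi^n\boxtimes\psi^{n-1}\boxtimes\psi^{n-1}$. Up to the action of $\delta$ and $\sigma$, they transpose Young diagrams and exchange spinor modules with twisted modules.
\end{theorem}

For each parity of $n$ and $k$ we also obtain an equivalence with no level one factor on one side (Theorem \ref{parities}). The closest analogue of the symplectic theorem occurs when $n$ and $k$ are both even. In that case $\Cc(\sso_n)_k$, twisted along its grading by the weight lattice modulo the root lattice, is braid-reversing equivalent to $(\Pp(\sso_k)_n)^{dys}_{\langle\sigma\rangle}$. When $k$ is odd, $\Cc(\sso_n)_k$ can be recovered from $\Cc(\sso_k)_n$ with no orbifold. For every even $k\ge4$ this is impossible for infinitely many $n$ (Proposition \ref{nogo}). In type $C$ the same argument needs no orbifold and returns the theorem of \cite{ORS} (Remark \ref{symp}).

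Dualities of this shape were derived at a physical level of rigor by C\'ordova, Hsin and Seiberg \cite{CHS}. They start from conformal embeddings and work mainly with spin Chern--Simons theories. Our equivalence \eqref{spin} corresponds to their duality between $Spin$ and $O$ theories, and the indices $k-1$, $n-1$, $1$ in \eqref{pin} are the coefficients of their counterterms. The branching rules for $(\widehat{\sso}_n)_k\oplus(\widehat{\sso}_k)_n\subset(\widehat{\sso}_{nk})_1$ are due to Hasegawa \cite{Has}, and were extended to twisted algebras by Hu, Huang, Li and Qi \cite{HHLQ}. The commutants were studied by Jiang and Lam \cite{JL}, and conformal blocks by Mukhopadhyay \cite{Muk}. We need only a small part of the branching rules, which we prove directly.

The passage from a conformal embedding to an equivalence follows \cite{OS,ORS} and rests on \cite{DNO}; see also \cite{FFRS,McR2}. Applied to the embedding above, it reaches all of $\Cc(\sso_n)_k$ only when $k$ is odd. We apply it instead to the fixed points of two commuting reflections. We then distribute the level one factors between the two sides in such a way that only simple currents have to be condensed.

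The paper is arranged as follows. Section \ref{prelim} collects the combinatorics and the results that we quote. Section \ref{branching} treats the branching rules and the Lagrangian algebras that they produce. The duality is proved in Section \ref{main results}. The appendix constructs highest weight vectors in twisted Fock spaces.

\section{Preliminaries}\label{prelim}

Throughout, $n,k\ge3$.

\subsection{Combinatorics}
Let $I_{a,b}$ be the set of Young diagrams with at most $a$ rows and at most $b$ columns. A \emph{label} is a triple
$$(\epsilon,\eta,\mu),\qquad \epsilon,\eta\in\{0,1\},\quad \mu\in I_{\lfloor(n-\epsilon)/2\rfloor,\,\lfloor(k-\eta)/2\rfloor},$$
and $\Ll_{n,k}$ is the set of labels. The \emph{weight} of a label is $\mu+\frac\eta2(1,\dots,1)$, a vector with $\lfloor(n-\epsilon)/2\rfloor$ coordinates. For fixed $\epsilon$, these weights are exactly the sequences $k/2\ge\lambda_1\ge\lambda_2\ge\dots\ge0$ with all entries in $\Z$ or all entries in $\half+\Z$. Transposition
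$$(\epsilon,\eta,\mu)^t=(\eta,\epsilon,\mu^t)$$
is a bijection $\Ll_{n,k}\to\Ll_{k,n}$. Below, $\epsilon=1$ will indicate a twisted module and $\eta=1$ a spinor.

\begin{eg}
The label $(0,1,(2,1))\in\Ll_{4,6}$ has weight $(\frac52,\frac32)$, a spinor weight of $\sso_4$. Its transpose $(1,0,(2,1))\in\Ll_{6,4}$ has weight $(2,1)$, a tensor weight of $\sso_5\subset\sso_6$.
\end{eg}

\subsection{Orthogonal Lie algebra}\label{ortho}
Put $a=\lfloor n/2\rfloor$. Choose a basis $v_{\pm1},\dots,v_{\pm a}$ of $\C^n$, together with $v_0$ if $n$ is odd, such that $(v_i,v_j)=\delta_{i,-j}$. For $i>0$ the vector $v_{\pm i}$ has weight $\pm e_i$. Let $u=v_0$ if $n$ is odd and $u=v_a-v_{-a}$ if $n$ is even. Let $r\in O(n)$ be the reflection in $u$, and put $\sso_{n-1}=\sso(u^\perp)$. For a weight $\lambda$ of $\sso_m$, let $\bar\lambda$ be $\lambda$ with the sign of the last coordinate changed if $m$ is even, and let $\bar\lambda=\lambda$ if $m$ is odd.

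Levels are taken with respect to the form $\half\mathrm{tr}(xy)$. Thus $\sso_3$ at level $k$ is $\ssl_2$ at level $2k$, and $\sso_4$ at level $k$ is two copies of $\ssl_2$ at level $k$. Let $V=V(n,k)$ be the simple affine vertex operator algebra, so that $\Cc(\sso_n)_k=\Rep V$. Its simple modules $\alam$ correspond to the dominant integral weights with $\lambda_1+|\lambda_2|\le k$, where $\lambda_2=0$ if $n=3$. The lowest conformal weight of $\alam$ is
\begin{equation}\label{hlam}
h_\lambda=\frac{\sum_i\lambda_i(\lambda_i+n-2i)}{2(n+k-2)}.
\end{equation}
The module $\widehat{ke_1}$ is invertible of order two. We denote it by $\sigma$.

The simple $r$-twisted $V$-modules are the irreducible integrable highest weight modules of level $k$ over the affinization of $\sso_n$ twisted by $r$ \cite{Li1}. They correspond, through their lowest graded piece, to the dominant weights $\lambda$ of $Spin(n-1)$ with $|\lambda_1|\le k/2$; see \cite[Chapters 8 and 10]{Kac}. For a label $\ell=(\epsilon,\eta,\mu)$, let $M(\ell)$ be the simple $r^\epsilon$-twisted module whose highest weight is the weight of $\ell$.

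\subsection{Tensor categories}
We use the terminology of \cite{EGNO}. The category $\Cc^{rev}$ is $\Cc$ with the inverse braiding, and a \emph{braid-reversing} equivalence from $\Aa$ to $\Bb$ is a braided equivalence $\Aa^{rev}\simeq\Bb$. Two objects \emph{centralize} each other if their double braiding is the identity.

A vertex operator algebra is \emph{strongly rational} if it is simple, self-dual, of CFT type, rational and $C_2$-cofinite. Its modules then form a modular tensor category with twist $e^{2\pi iL_0}$ \cite{Hua}. Tensor products of such algebras correspond to Deligne products of categories \cite{CKM2}. The fixed points of a finite abelian group of automorphisms are again strongly rational \cite{Miy,CM,McR1}.

\subsection{The orbifold}\label{orbifold}
Write $V=V^+\oplus V^-$ for the eigenspace decomposition under $r$, and define
$$\Pp(\sso_n)_k=\Rep V^+.$$
We need the following facts from orbifold theory \cite{DRX,McR1}. The object $\delta=V^-$ is invertible of order two. Every simple $V^+$-module is a summand of a simple untwisted or $r$-twisted $V$-module $M$, and the simple summands of $M$ form one orbit of $\delta$. Two such modules have a common summand if and only if they are isomorphic or conjugate under $r$. Conjugation by $r$ fixes the twisted modules and replaces the highest weight $\lambda$ of an untwisted one by $\bar\lambda$.

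The Cartan element dual to $e_1$ lies in $V^+$ and has integer eigenvalues on $V$. By \cite[Section 2]{Li2}, spectral flow along it is therefore the tensor product with an invertible $V^+$-module. Spectral flow takes $V$ to $\widehat{ke_1}$, so this module is a sum of two invertible $V^+$-modules, which differ by $\delta$. They are the eigenspaces of $r$, acting so as to fix the highest weight vector. In $\Pp(\sso_n)_k$ we write $\sigma$ for the fixed one. It is self-dual, since the lowest graded piece of $\widehat{ke_1}$ carries an $O(n)$-invariant form. Hence $K=\{\be,\delta,\sigma,\sigma\delta\}$ is a group isomorphic to $(\Z/2)^2$.

\begin{lem}\label{labels}
Every $K$-orbit of simple objects of $\Pp(\sso_n)_k$ contains the summands of $M(\ell)$ for exactly one $\ell\in\Ll_{n,k}$. Each orbit is closed under taking duals.
\end{lem}

\begin{proof}
Spectral flow translates weights by $ke_1$. This translation is the composite of $\lambda_1\mapsto-\lambda_1$ and $\lambda_1\mapsto k-\lambda_1$. The first map is induced by a reflection in $O(n-1)$, and it replaces a highest weight $\lambda$ by $\bar\lambda$. The second is a symmetry of the affine Dynkin diagram in the untwisted case, and an element of the affine Weyl group in the twisted case. So spectral flow acts on highest weights by $\lambda\mapsto\overline{(k-\lambda_1,\lambda_2,\dots)}$ in the untwisted case and by $\lambda\mapsto\bar\lambda$ in the twisted case.

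Combining this with conjugation by $r$, we see that each orbit comes from exactly one highest weight with $\lambda_1\le k/2$ and non-negative last coordinate. These are the weights of the labels. Finally, the dual of a module of highest weight $\lambda$ has highest weight $\lambda$ or $\bar\lambda$.
\end{proof}

We call $\ell$ the label of every object in the orbit. The label of a simple object of $\Cc(\sso_n)_k$ is the label of the summands of its restriction to $V^+$. Two simple objects of $\Cc(\sso_n)_k$ have the same label if and only if they are related by tensoring with $\sigma$ and conjugating by $r$.

\subsection{Free fermions}\label{fermions}
Let $E$ be a space of dimension $m\ge1$ with a non-degenerate symmetric form. Let $F(E)$ be the vertex superalgebra of free fermions, with modes $x(i)$ for $x\in E$, $i\in\half+\Z$, and relations
$$x(i)y(j)+y(j)x(i)=(x,y)\delta_{i,-j};$$
see \cite{FFR,Li1}. Its even part $F(E)^{ev}$ is strongly rational. We put
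$$\Ii_m=\Ii(E)=(\Rep F(E)^{ev})^{rev}.$$
For $m\ge3$ this is $\Cc(\sso_m)_1^{rev}$. It has Frobenius--Perron dimension $4$. Its simple objects are $\be$, the odd part $\psi$ of $F(E)$, and one or two \emph{spinors}, according as $m$ is odd or even. The object $\psi$ is invertible of order two. It centralizes itself, and its double braiding with a spinor is $-1$.

For even $m\ge4$ the category $\Ii_m$ is pointed. Its simple objects $\Lambda_\gamma$ are indexed by the classes $\gamma$ in the weight lattice of $\sso_m$ modulo the root lattice, and all weights of $\Lambda_\gamma$ lie in $\gamma$.

For $g\in O(E)$ with $g^2=1$, the $g$-twisted Fock module $F_g$ has modes $x(i)$ with $i\in\half+\Z$ if $gx=x$, and with $i\in\Z$ if $gx=-x$. The negative modes generate it freely from a space $\Omega$, which is killed by the positive modes and is irreducible under the zero modes. If $\Omega$ is not unique, either choice will do.

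\subsection{\'Etale algebras from conformal embeddings}\label{etale}
For a connected \'etale algebra $A$ in a braided fusion category $\Cc$, let $\Cc_A^{dys}$ be the braided fusion category of dyslectic modules \cite[Section 3]{DMNO}. Suppose that $W\subset U$ are strongly rational and have the same conformal vector. Then $U$ is a connected \'etale algebra in $\Rep W$, and restriction is a braided equivalence
$$\Rep U\simeq(\Rep W)_U^{dys};$$
see \cite{KO,HKL,CKM}.

Let $H$ be a group of invertible objects of $\Cc$. The object $\bigoplus_{h\in H}h$ has at most one structure of connected \'etale algebra up to isomorphism, because symmetric $2$-cocycles on $H$ with values in $\C^\times$ are coboundaries. When it has one, we write $\Cc_H^{dys}$ for its dyslectic modules. A simple object of $\Cc_H^{dys}$, viewed in $\Cc$, is a sum of simple objects from a single $H$-orbit.

\subsection{Lagrangian algebras in products}
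A connected \'etale algebra in a non-degenerate category is \emph{Lagrangian} if its category of dyslectic modules is trivial. We use \cite[Theorem 3.6]{DNO} in the form given in \cite[Section 2.7]{ORS}.

\begin{thm}\label{DNO}
Let $\Aa$ and $\Bb$ be non-degenerate braided fusion categories.

{\rm(i)} Given connected \'etale algebras $A\in\Aa$ and $B\in\Bb$ and a braid-reversing equivalence $\phi:\Aa_A^{dys}\to\Bb_B^{dys}$, the object $\bigoplus_M M^*\boxtimes\phi(M)$ is a Lagrangian algebra in $\Aa\boxtimes\Bb$. Here $M$ runs over the simple objects of $\Aa_A^{dys}$.

{\rm(ii)} Every Lagrangian algebra $L\in\Aa\boxtimes\Bb$ is of this form, with $A=L\cap(\Aa\boxtimes\be)$ and $B=L\cap(\be\boxtimes\Bb)$.
\end{thm}

In particular, if $A=\be$, then $L$ gives a braid-reversing equivalence $\phi:\Aa\to\Bb_B^{dys}$. For simple $X\in\Aa$ and $Y\in\Bb$ we then have
\begin{equation}\label{objects}
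Y\subset\phi(X)\iff X^*\boxtimes Y\subset L.
\end{equation}

\section{Branching rules}\label{branching}

From now on $E=\C^n\otimes\C^k$ and $F=F(E)$. For the factor $\C^k$ we write $w_j,u',s,\delta',\sigma'$ in place of $v_i,u,r,\delta,\sigma$, and we put $V'=V(k,n)$. The reflections $r$ and $s$ act on $E$ and on $F$, and they commute. The currents of $\sso_n\oplus\sso_k$ generate a subalgebra $V\otimes V'\subset F^{ev}$. This is a conformal embedding \cite{Has}, with central charge
$$\frac{kn(n-1)+nk(k-1)}{2(n+k-2)}=\frac{nk}2.$$
Note that $r$ fixes $V'$ pointwise and that $s$ fixes $V$ pointwise.

\begin{lem}[cf.\ \cite{Has,JL}]\label{commutant}
The multiplicity space of the module $V'$ in $F$ is $V\oplus\widehat{ke_1}$. On the second summand $s$ acts by $-1$, the element $-1\in O(E)$ acts by $(-1)^k$, and $r$ fixes the highest weight vector. The same holds with the two factors interchanged.
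\end{lem}

\begin{proof}
Use a basis of $E$ consisting of weight vectors for $\sso_n$. A creation operator raises the conformal weight by at least $\half$ and changes the $\sso_n$-weight by $0$ or $\pm e_i$. Hence a nonzero vector in $F$ of weight $\nu$ and conformal weight $h$ satisfies
\begin{equation}\label{bound}
h\ge\half\sum_i|\nu_i|.
\end{equation}
Suppose that $\alam\otimes V'\subset F$. Its highest weight vector has conformal weight $h_\lambda$. Since $\lambda_i<0$ is possible only when $n=2i$, \eqref{hlam} and \eqref{bound} give
$$\sum_i|\lambda_i|\big(|\lambda_i|-k-2(i-1)\big)\ge0.$$
As $|\lambda_i|\le k$, every term is at most zero. So $\lambda=0$ or $\lambda=ke_1$, and equality holds in \eqref{bound}. In the first case the highest weight vector is a multiple of the vacuum. In the second it is a multiple of
$$\zeta=\prod_{l=1}^k(v_1\otimes f_l)(-\half)\,|0\rangle,$$
where $f_1,\dots,f_k$ is a basis of $\C^k$.

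Conversely, $O(k)$ acts on $\zeta$ by the determinant. By \eqref{bound}, $\zeta$ is killed by the positive root vectors of $\sso_n$ and by the positive modes of both affine algebras. So it generates $\widehat{ke_1}\otimes V'$. The actions of $s$, $-1$ and $r$ can be read off from $\zeta$.
\end{proof}

The next statement is contained in the branching rules of \cite{Has,HHLQ}. A direct proof is given in the appendix.

\begin{prop}\label{vectors}
Let $\ell=(\epsilon,\eta,\mu)\in\Ll_{n,k}$ and $g=r^\epsilon s^\eta$. Then the twisted $V\otimes V'$-module $F_g$ contains $M(\ell)\otimes M(\ell^t)$.
\end{prop}

We now pass to fixed points. Let $\Gamma$ be one of the groups $1$, $\langle s\rangle$ and $\langle r,s\rangle$, and let $\widetilde\Gamma=\Gamma\times\{\pm1\}\subset O(E)$. Decompose $E$ into the eigenspaces $E_i$ of $\Gamma$. For $\Gamma=\langle s\rangle$ they are
$$E_+=\C^n\otimes u'^\perp,\qquad E_-=\C^n\otimes u',$$
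of dimensions $n(k-1)$ and $n$. For $\Gamma=\langle r,s\rangle$ they are
$$E_0=u^\perp\otimes u'^\perp,\quad E_1=u\otimes u'^\perp,\quad E_2=u^\perp\otimes u',\quad E_3=\C u\otimes u',$$
of dimensions $(n-1)(k-1)$, $k-1$, $n-1$ and $1$.

The algebra $\widetilde U=F^{\widetilde\Gamma}$ has two subalgebras with the same conformal vector,
$$V^\Gamma\otimes V'^{\,\Gamma}\ \subset\ \widetilde U\ \supset\ U=\bigotimes_iF(E_i)^{ev}.$$
All three algebras are strongly rational. By Section \ref{etale} and Theorem \ref{DNO}(i), we obtain a Lagrangian algebra
\begin{equation}\label{L}
L_\Gamma=\bigoplus_M M|_{V^\Gamma\otimes V'^{\,\Gamma}}\boxtimes(M|_U)^*\ \in\ \Rep V^\Gamma\boxtimes\Rep V'^{\,\Gamma}\boxtimes\Big(\mathop{\boxtimes}_i\Ii(E_i)\Big),
\end{equation}
where $M$ runs over the simple $\widetilde U$-modules. We write its simple summands as $X\boxtimes Y\boxtimes Z$, with $Z=\boxtimes_iZ_i$. Let $\psi_i$ be the fermion of $\Ii(E_i)$. In products of invertible objects we omit the sign $\boxtimes$ and the unit factors.

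\begin{lem}\label{centralize}
Let $h$ be an invertible summand of $L_\Gamma$. Then $h\otimes L_\Gamma\cong L_\Gamma$, and $h$ centralizes $L_\Gamma$.
\end{lem}

\begin{proof}
The multiplication $h\otimes L_\Gamma\to L_\Gamma$ is a nonzero map of simple $L_\Gamma$-modules, hence an isomorphism. On a simple $\widetilde U$-module $L_0$ is constant modulo $\Z$, so by \eqref{L} every simple summand $T$ of $L_\Gamma$ has twist $\theta_T=1$. The double braiding of $h$ with $T$ is the scalar $\theta_{h\otimes T}\theta_h^{-1}\theta_T^{-1}$, which is therefore $1$.
\end{proof}

\begin{prop}\label{table}
Consider the simple summands $X\boxtimes Y\boxtimes Z$ of $L_\Gamma$ in which no $Z_i$ is a spinor. Those with $Y=\be$ form a group of invertible objects, as do those with $X=\be$, and each occurs once. The two groups have the following generators, where $\tau=\psi_0\psi_1\psi_2\psi_3$.
$$\renewcommand{\arraystretch}{1.3}
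\begin{array}{c|l|l}
\Gamma& Y=\be& X=\be\\ \hline
1&\sigma\psi^k&\sigma'\psi^n\\
\langle s\rangle&\sigma\psi_+^{k-1}\psi_-&\delta'\psi_+\psi_-,\quad\sigma'\psi_+^n\\
\langle r,s\rangle&\tau,\quad\delta\psi_0\psi_1,\quad\sigma\psi_0^{k-1}\psi_2&\tau,\quad\delta'\psi_1\psi_3,\quad\sigma'\psi_1^n(\psi_2\psi_3)^{n-1}
\end{array}$$
\end{prop}

\begin{proof}
As a $U$-module, $F$ is the sum of the objects $\psi^p=\prod_i\psi_i^{p_i}$ with $p_i\in\Z/2$, each taken once. The group $\widetilde\Gamma$ acts on $\psi^p$ by a character $\chi_p$. Explicitly, $-1$ acts by $(-1)^{\sum p_i}$. For $\Gamma=\langle s\rangle$, the element $s$ acts by $(-1)^{p_-}$. For $\Gamma=\langle r,s\rangle$, the elements $r$ and $s$ act by $(-1)^{p_1+p_3}$ and $(-1)^{p_2+p_3}$. Thus $\widetilde U=U$ in the first two rows of the table, and $\widetilde U=U\oplus\tau$ in the third.

The $\widetilde U$-module induced from $\psi^p$ is the $\chi_p$-eigenspace of $F$. It is simple, because its summands over $U$ are distinct and are permuted transitively by those of $\widetilde U$. So it is the only simple $\widetilde U$-module containing $\psi^p$. By \eqref{L}, the multiplicity of $X\boxtimes Y\boxtimes\psi^p$ in $L_\Gamma$ is the multiplicity of $X\otimes Y$ in this eigenspace.

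By Section \ref{orbifold}, the vacuum module of $V'^{\,\Gamma}$ occurs in no simple $V'$-module other than $V'$, and there it occurs once. Hence Lemma \ref{commutant} lists all the occurrences with $Y=\be$, and likewise those with $X=\be$. The signs by which $(r,s,-1)$ act on them are given by
$$\delta:(-,+,+),\quad\sigma:(+,-,(-1)^k),\quad\delta':(+,-,+),\quad\sigma':(-,+,(-1)^n),$$
and by products of these. Here the entries for reflections outside $\Gamma$ are ignored, and $\delta$ or $\delta'$ appears only if the corresponding reflection lies in $\Gamma$. Solving for $p$ gives the table.
\end{proof}

\section{Level-rank duality}\label{main results}

We can now prove the theorem of the introduction, with a precise statement on objects.

\begin{thm}\label{main}
For all $n,k\ge3$ there are braid-reversing equivalences $\Phi$ as in \eqref{pin} and $\Psi$ as in \eqref{spin} with the following property. Let $X$ be a simple object of $\Pp(\sso_n)_k$, respectively of $\Cc(\sso_n)_k$, with label $\ell$. Then in every simple summand $Y\boxtimes Z$ of $\Phi(X\boxtimes\be)$, respectively of $\Psi(X\boxtimes\be)$, the object $Y\in\Pp(\sso_k)_n$ has label $\ell^t$.
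\end{thm}

\subsection{Proof of the main theorem}
\begin{proof}
\emph{The equivalence $\Phi$.} Take $\Gamma=\langle r,s\rangle$, and regard $L=L_\Gamma$ as a Lagrangian algebra in $\Aa\boxtimes\Bb$, where
$$\Aa=\Pp(\sso_n)_k\boxtimes\Ii(E_0),\qquad\Bb=\Pp(\sso_k)_n\boxtimes\Ii(E_1)\boxtimes\Ii(E_2)\boxtimes\Ii(E_3).$$
By Lemma \ref{centralize}, every summand of $L$ centralizes the three objects
\begin{equation}\label{three}
\tau,\qquad\delta\psi_0\psi_1,\qquad\sigma\psi_0^{k-1}\psi_2.
\end{equation}

Consider a simple summand lying in $\Aa\boxtimes\be$, so that $Y,Z_1,Z_2,Z_3$ are trivial. Since it centralizes $\tau$, the object $Z_0$ is not a spinor. By Proposition \ref{table}, the summand is a product of the objects \eqref{three}. Their exponents $(p_1,p_2,p_3)$ are $(1,1,1)$, $(1,0,0)$ and $(0,1,0)$, which are linearly independent. Therefore $L\cap(\Aa\boxtimes\be)=\be$.

Next consider a simple summand lying in $\be\boxtimes\Bb$, so that $X$ and $Z_0$ are trivial. It centralizes the last two objects in \eqref{three}, so $Z_1$ and $Z_2$ are not spinors. It centralizes $\tau$, so $Z_3$ is not a spinor either. By Proposition \ref{table}, these summands form the group generated by $\delta'\psi_1\psi_3$ and $\sigma'\psi_1^n(\psi_2\psi_3)^{n-1}$, each occurring once. This is the group $H$. Theorem \ref{DNO}(ii) now gives $\Phi$.

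\emph{The equivalence $\Psi$.} Take $\Gamma=\langle s\rangle$ and $L=L_\Gamma$, with
$$\Aa=\Cc(\sso_n)_k\boxtimes\Ii(E_+),\qquad\Bb=\Pp(\sso_k)_n\boxtimes\Ii(E_-).$$
A simple summand in $\Aa\boxtimes\be$ centralizes $\delta'\psi_+\psi_-$, so its factor $Z_+$ is not a spinor. By Proposition \ref{table} it is trivial, since $\sigma\psi_+^{k-1}\psi_-$ does not lie in $\Aa\boxtimes\be$.

A simple summand in $\be\boxtimes\Bb$ centralizes $\sigma\psi_+^{k-1}\psi_-$, so its factor $Z_-$ is not a spinor. It is therefore a product of $\delta'\psi_+\psi_-$ and $\sigma'\psi_+^n$ in which $\psi_+$ cancels, that is, $\be$ or $\sigma'\delta'^{\,n}\psi_-^n$. Theorem \ref{DNO}(ii) gives $\Psi$.

\emph{Objects.} Let $\ell=(\epsilon,\eta,\mu)$ and $g=r^\epsilon s^\eta$. We begin with $\Phi$. Since $g\in\Gamma$, the Fock module $F_g$ is an untwisted $\widetilde U$-module. Since $g$ acts trivially on $E_0$, no spinor of $F(E_0)^{ev}$ occurs in it. By Proposition \ref{vectors} and \eqref{L}, the algebra $L$ has a summand $X_0\boxtimes Y\boxtimes Z$ in which $X_0$ has label $\ell$, $Y$ has label $\ell^t$, and $Z_0\in\{\be,\psi\}$.

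By Lemma \ref{labels}, $X^*$ lies in the $K$-orbit of $X_0$. Tensoring with the objects \eqref{three}, as Lemma \ref{centralize} allows, we may arrange that $X_0=X^*$ and $Z_0=\be$. By \eqref{objects}, the object $\Phi(X\boxtimes\be)$ has a summand whose first factor is $Y$. Its other summands lie in the same $H$-orbit, so their first factors also have label $\ell^t$.

For $\Psi$ we have $\epsilon=0$, and we find in the same way a summand $M(\ell)\boxtimes Y\boxtimes Z$ of $L$ with $Y$ of label $\ell^t$ and $Z_+\in\{\be,\psi\}$. The automorphism $r$ preserves $F(E_+)^{ev}$ and $F(E_-)^{ev}$, and it fixes $V'$. Conjugating by $r$ therefore gives another such summand, in which $M(\ell)$ is replaced by its conjugate. Tensoring with $\sigma\psi_+^{k-1}\psi_-$, we may then make the first factor equal to $X^*$. Tensoring with $\delta'\psi_+\psi_-$ if necessary, we may also make $Z_+=\be$, without changing the label of $Y$. We conclude as before.
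\end{proof}

\begin{rem}
The labels describe the image of a simple object only up to the action of $K$. The exact summands are given by \eqref{objects} and \eqref{L}. We make no claim about the uniqueness of $\Phi$ and $\Psi$.
\end{rem}

\subsection{The duality in each parity}
Let $n$ be even. The category $\Cc=\Cc(\sso_n)_k$ is graded by the classes $\gamma$ of weights modulo the root lattice. Put
$$\Cc(\sso_n)_k^\flat=\bigoplus_\gamma\Cc_\gamma\boxtimes\Lambda_\gamma\ \subset\ \Cc\boxtimes\Ii_n,\qquad\Oo(\sso_k)_n=\big(\Pp(\sso_k)_n\big)^{dys}_{\langle\sigma'\rangle}.$$
The category $\Cc^\flat$ has the same fusion rules as $\Cc$. On tensor representations only $\be$ and $\psi$ appear among the $\Lambda_\gamma$, so there $\Cc^\flat$ is the sign twist $\Cc^-$ of \cite{ORS}.

\begin{thm}\label{parities}
There are braid-reversing equivalences
\begin{enumerate}
\item[(i)] $\Cc(\sso_n)_k^\flat\simeq\Oo(\sso_k)_n$, if $n$ and $k$ are even;
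\item[(ii)] $\Cc(\sso_n)_k\simeq\big(\Cc(\sso_k)_n\boxtimes\Ii_{nk}\big)^{dys}_{\langle\sigma'\boxtimes\psi^n\rangle}$, if $k$ is odd;
\item[(iii)] $\Pp(\sso_k)_n\simeq\big(\Cc(\sso_n)_k\boxtimes\Ii_{n(k-1)}\boxtimes\Ii_n\big)^{dys}_{\langle\sigma\boxtimes\psi^{k-1}\boxtimes\psi\rangle}$, if $n$ is odd.
\end{enumerate}
The first sends an object with label $\ell$ to a sum of objects of $\Pp(\sso_k)_n$ with label $\ell^t$.
\end{thm}

\begin{proof}
(i) Write $\Cc=\Cc(\sso_n)_k$, $\Oo=\Oo(\sso_k)_n$ and $L=L_{\langle s\rangle}$. As $n$ is even, the target of $\Psi$ is $\Oo\boxtimes\Ii_n$. In particular $\FPdim\Oo=\FPdim\Cc=\FPdim\Cc^\flat$.

For simple $X\in\Cc_\gamma$, write $\Psi(X\boxtimes\be)=G(X)\boxtimes\Lambda$, with $G(X)$ and $\Lambda$ simple. By \eqref{objects} and \eqref{L}, the $V$-module $X^*$ occurs in $F(E_+)^{ev}\otimes\Lambda^*$. The $\sso_n$-weights of $F(E_+)^{ev}$ lie in the root lattice, so $\Lambda=\Lambda_\gamma$. Hence the braided functor
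$$(\Cc^\flat)^{rev}\subset\Cc^{rev}\boxtimes\Ii_n^{rev}\xrightarrow{\ \Psi\boxtimes\mathrm{id}\ }\Oo\boxtimes\Ii_n\boxtimes\Ii_n^{rev}$$
takes values in $\Oo\boxtimes\Delta$, where $\Delta$ is spanned by the objects $\Lambda_\gamma\boxtimes\Lambda_\gamma$. The quadratic form of the pointed category $\Delta$ is trivial, so $\Delta$ has a braided tensor functor to vector spaces \cite[Section 8.4]{EGNO}. Composing, we obtain a braided functor $G:(\Cc^\flat)^{rev}\to\Oo$ with $X\boxtimes\Lambda_\gamma\mapsto G(X)$.

Suppose that $G(X)=\be$. Then $L$ has a summand with first factor $X^*$, with $Y=\be$ and with $Z_+=\be$. It centralizes $\delta'\psi_+\psi_-$, so $Z_-$ is not a spinor. By Proposition \ref{table}, the summand is $\be$ or $\sigma\psi_+^{k-1}\psi_-$. The latter has $Z_+\neq\be$, because $k$ is even. Hence $X=\be$.

Thus $G$ sends nontrivial simple objects to nontrivial simple objects, and so it preserves the multiplicity of $\be$ in every object. By rigidity it is fully faithful. Since the dimensions agree, it is an equivalence. The statement on labels comes from Theorem \ref{main}.

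(ii) Take $\Gamma=1$, $\Aa=\Cc(\sso_n)_k$ and $\Bb=\Cc(\sso_k)_n\boxtimes\Ii_{nk}$. As $k$ is odd, Proposition \ref{table} shows that $L_\Gamma\cap(\Aa\boxtimes\be)=\be$ and that $\sigma\psi\subset L_\Gamma$. A summand in $\be\boxtimes\Bb$ centralizes $\sigma\psi$, so its last factor is not a spinor. It is therefore $\be$ or $\sigma'\psi^n$. Apply Theorem \ref{DNO}(ii).

(iii) Take $\Gamma=\langle s\rangle$, $\Aa=\Pp(\sso_k)_n$ and $\Bb=\Cc(\sso_n)_k\boxtimes\Ii(E_+)\boxtimes\Ii(E_-)$. As $n$ is odd, the last column of the table has generators $\delta'\psi_+\psi_-$ and $\sigma'\psi_+$. No nontrivial product of these lies in $\Aa$, so $L_\Gamma$ meets $\Aa$ trivially. A summand lying in $\Bb$ centralizes both generators, so neither $Z_+$ nor $Z_-$ is a spinor. It is therefore $\be$ or $\sigma\psi_+^{k-1}\psi_-$. Apply Theorem \ref{DNO}(ii) once more.
\end{proof}

\begin{eg}
By (i), the category $\Oo(\sso_6)_4$ has $49$ simple objects, with the fusion rules of $\Cc(\ssl_2)_6\boxtimes\Cc(\ssl_2)_6$. Its twisted modules are the partners of the $24$ spinor modules of $\Cc(\sso_4)_6$.
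\end{eg}

For even $k$ there is in general no formula like (ii), whatever level one factors are allowed.

\begin{prop}\label{nogo}
Let $k\ge4$ be even, and suppose that $p=n+k-2$ is prime. Let $\Ww$ be a braided fusion category of integer Frobenius--Perron dimension, for example a product of categories $\Ii_m$. Then $\Cc(\sso_n)_k$ is not tensor equivalent to a fusion subcategory of $(\Cc(\sso_k)_n\boxtimes\Ww)^{dys}_H$, for any group $H$ as in Section \ref{etale}.
\end{prop}

\begin{proof}
Fix a $p$-adic valuation $\mathrm{val}$ on $\overline{\mathbb Q}$ with $\mathrm{val}(p)=1$. For an integer $m$ with $0<m<p$, the number
$$4\sin^2(\pi m/p)=(1-e^{2\pi im/p})(1-e^{-2\pi im/p})$$
has valuation $2/(p-1)$.

Since $\sso_k$ is simply laced, the dimension of a simple object of $\Cc(\sso_k)_n$ is a product of ratios $\sin(\pi m/p)/\sin(\pi m'/p)$ with integers $0<m,m'<p$. So it has valuation zero. The squared dimensions of the simple objects of $\Ww$ are integers \cite[Section 9.6]{EGNO}. The dimension of a simple object of $(\Cc(\sso_k)_n\boxtimes\Ww)^{dys}_H$ is a rational multiple of the dimension of a simple object of $\Cc(\sso_k)_n\boxtimes\Ww$. Its square therefore has integer valuation.

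On the other hand, $n$ is odd, and the module with highest weight $(\half,\dots,\half)$ in $\Cc(\sso_n)_k$ has dimension
$$d=\prod_{j=1}^{(n-1)/2}2\cos\frac{\pi(2j-1)}{2p}=\prod_{j=1}^{(n-1)/2}2\sin\Big(\frac\pi p\cdot\frac{p+1-2j}2\Big).$$
Thus $\mathrm{val}(d^2)=(n-1)/(n+k-3)$, which lies strictly between $0$ and $1$.
\end{proof}

We end by showing how the earlier dualities fit in.

\begin{rem}\label{symp}
(1) Let $E=\C^{2n}\otimes\C^{2k}$ be a product of symplectic spaces. For $\ssp_{2n}$ at level $k$, the inequality \eqref{bound} reads $\sum_i\lambda_i(\lambda_i-2k-2i)\ge0$. As $\lambda_i\le k$, it forces $\lambda=0$. So the two affine algebras are each other's commutants in $F(E)$.

Choose any orthogonal splitting $E=E_+\oplus E_-$ with nonzero summands, and form \eqref{L} with $\widetilde U=F(E)^{ev}$ and $U=F(E_+)^{ev}\otimes F(E_-)^{ev}$. This algebra contains $\psi_+\psi_-$, so it meets both $\Cc(\ssp_{2n})_k\boxtimes\Ii(E_+)$ and $\Cc(\ssp_{2k})_n\boxtimes\Ii(E_-)$ trivially. These two categories are therefore braid-reversing equivalent. The vector \eqref{xi} below, with $\omega$ the vacuum, shows that $\widehat\mu\boxtimes\be$ goes to $\widehat{\mu^t}\boxtimes\psi^{|\mu|}$ for $\mu\in I_{n,k}$. This is the main theorem of \cite{ORS}.

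(2) In Theorem \ref{parities}(i) we have $G(\sigma)=\delta'$, since $\sigma\delta'\subset L_{\langle s\rangle}$ by Proposition \ref{table}. Extending by $\sigma$ on one side and by $\delta'$ on the other discards the spinor modules and the twisted modules. What remains is a braid-reversing equivalence between $\big((\Cc(\sso_n)_k)^{dys}_{\langle\sigma\rangle}\big)^-$ and $(\Cc(\sso_k)_n)^{dys}_{\langle\sigma'\rangle}$. It should be compared with the duality for tensor representations in \cite{BB,Bel}.
\end{rem}

\section{Appendix: highest weight vectors in twisted Fock spaces}

Here we prove Proposition \ref{vectors}. Let $P\subset\C^n$ be the fixed space of $r^\epsilon$, and let $Q\subset\C^k$ be the fixed space of $s^\eta$. The $(-1)$-eigenspace of $g$ is $(P\otimes Q^\perp)\oplus(P^\perp\otimes Q)$. Put $a=\lfloor(n-\epsilon)/2\rfloor$ and $b=\lfloor(k-\eta)/2\rfloor$. Then $v_1,\dots,v_a$ span an isotropic subspace $P_0\subset P$, and $w_1,\dots,w_b$ span an isotropic subspace $Q_0\subset Q$.

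The space $(P_0\otimes Q^\perp)\oplus(P^\perp\otimes Q_0)$ is isotropic, so its zero modes generate an exterior algebra. Hence some nonzero $\omega\in\Omega$ is killed by all of them. Define
\begin{equation}\label{xi}
\xi=\prod_{(i,j)\in\mu}(v_i\otimes w_j)(-\half)\;\omega\ \ne0,
\end{equation}
where the product runs over the boxes of $\mu$, in row $i$ and column $j$.

\subsection{Zero modes}
The algebra $\sso(P)\oplus\sso(Q)$ acts in the natural way on the subspace $\bigwedge(P\otimes Q)\otimes\Omega$ of $F_g$ that contains $\xi$. Its positive root vectors send $v_i$ to a combination of the $v_{i'}$ with $1\le i'<i$, and similarly for $w_j$. As $\mu$ is a Young diagram, $\bigwedge_{(i,j)\in\mu}v_i\otimes w_j$ is a highest weight vector of weight $(\mu,\mu^t)$.

On $\Omega$, the algebra $\sso(P)$ acts through the Clifford algebra of $P\otimes Q^\perp$. This action is trivial if $\eta=0$, and it is a sum of spinor modules if $\eta=1$. By the choice of $\omega$, in both cases $\omega$ is a highest weight vector of weight $\frac\eta2(1,\dots,1)$. The same holds for $\sso(Q)$, with $\epsilon$ in place of $\eta$. So $\xi$ is a highest weight vector for $\sso(P)\oplus\sso(Q)$, and its two weights are those of $\ell$ and $\ell^t$.

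\subsection{Positive modes}
By symmetry it suffices to treat $\sso_n$. It is spanned by elements $y\wedge y'$, where $y$ and $y'$ are orthogonal and each lies in $P$ or in $P^\perp$. Let $f_1,\dots,f_k$ be an orthonormal basis of $\C^k$, each member of which lies in $Q$ or in $Q^\perp$. Up to a scalar, the $m$-th mode of $y\wedge y'$ is
$$\sum_l\ \sum_{m_1+m_2=m}(y\otimes f_l)(m_1)\,(y'\otimes f_l)(m_2),$$
and the two factors in each term anticommute.

Let $m>0$, so that in each term $m_1>0$ or $m_2>0$. A positive mode kills $\xi$ unless it has index $\half$ and its vector pairs nontrivially with $P\otimes Q$. After interchanging $y$ and $y'$ if necessary, we are left with the terms in which $y\in P$, $f_l\in Q$, $m_1=\half$ and $m_2\in\{0,\half\}$.

If $y'\in P$, then $m_2=\half$. The sum of these terms deletes two factors $v_i\otimes w_j$ and $v_{i'}\otimes w_{j'}$ from \eqref{xi}. Each such deletion comes with a coefficient that is a multiple of
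$$\sum_{f_l\in Q}(f_l,w_j)(f_l,w_{j'})=(w_j,w_{j'})=0.$$
If $y'\in P^\perp$, then $m_2=0$. The sum deletes one factor $v_i\otimes w_j$, and applies to $\omega$ a multiple of
$$\sum_{f_l\in Q}(f_l,w_j)\,(y'\otimes f_l)(0)=(y'\otimes w_j)(0).$$
This operator kills $\omega$.

Thus $\xi$ is a highest weight vector for both affine algebras. The module $F_g$ is integrable for both, so $\xi$ generates the irreducible module $M(\ell)\otimes M(\ell^t)$. This proves Proposition \ref{vectors}.\qed

\end{document}
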